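\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{quest}{Question}

\newcommand{\baire}{\omega^\omega}
\newcommand{\Es}{\mathcal E_s}
\newcommand{\Ew}{\mathcal E_w}
\newcommand{\Ss}{\mathcal S_s}
\newcommand{\Sw}{\mathcal S_w}
\newcommand{\Mcl}{\mathcal M_{\mathrm{cl}}}
\newcommand{\Mcpt}{\mathcal M_{\mathrm{cpt}}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\Comp}{Comp}

\title{The Medvedev Degrees of Effectively Closed Subsets of Baire Space Are Dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonempty effectively closed subsets of Cantor space and of Baire
space, ordered by Medvedev or by Muchnik reducibility, give rise to
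four lattices. Three of them are dense, by theorems of Cenzer and
Hinman (\cite{CH}) and of Binns, Shore and Simpson (\cite{BSS}). We
prove that the fourth, the lattice of Medvedev degrees in Baire space,
is dense as well. In fact every countable distributive lattice embeds
into each of its nontrivial intervals, and the same is true of the two
Muchnik lattices. The main tool is a sequence of nonempty effectively
closed sets which is independent with respect to a prescribed
$\Pi^1_1$ condition. We also show that the Medvedev degrees of closed
subsets of Baire space and those of closed subsets of Cantor space are
not elementarily equivalent, a case left open by Shafer (\cite{Shafer}).
\end{abstract}

\section{Introduction}

If $P$ and $Q$ are subsets of Baire space $\baire$, then $P$ is
\emph{Medvedev reducible} to $Q$, written $P\leq_s Q$, if some Turing
functional maps every member of $Q$ to a member of $P$. It is
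\emph{Muchnik reducible} to $Q$, written $P\leq_w Q$, if every member
of $Q$ computes a member of $P$. The degrees of the nonempty $\Pi^0_1$
subsets of $2^\omega$ under these reducibilities form distributive
lattices $\Es$ and $\Ew$. The degrees of the nonempty $\Pi^0_1$ subsets
of $\baire$ form distributive lattices $\Ss$ and $\Sw$. For surveys see
\cite{Hinman,Simpson11}. As with the recursively enumerable Turing
degrees, one of the first questions about such a structure is whether
it is dense. There are two theorems on this:

\medskip

\noindent\textbf{The Cenzer--Hinman Density Theorem} (\cite{CH}).
\emph{The lattice $\Es$ is dense.}

\medskip

\noindent\textbf{The Binns--Shore--Simpson Density Theorem}
(\cite{BSS}). \emph{The lattices $\Ew$ and $\Sw$ are dense.}

\medskip

Cole \cite{Cole} strengthened the first theorem by embedding the free
distributive lattice on countably many generators into every nontrivial
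interval of $\Es$.

To our knowledge the density of $\Ss$ has remained open, and neither
theorem settles it. The first is a priority argument which depends on
compactness. It finds a degree between $P$ and $Q$ of the form
$Q\wedge(P\vee S)$ with $S\subseteq 2^\omega$ a nonempty $\Pi^0_1$ set.
In $\Ss$ there are degrees $P$ above all such $S$, and for them this
expression just gives $P$. The second theorem needs a member of $P$
which computes no member of $Q$. But $P<_sQ$ may hold only because of
a failure of uniformity, and then there is no such member.

We prove the following:

\medskip

\noindent\textbf{Theorem A.} \emph{Let $P<_sQ$ be nonempty $\Pi^0_1$
subsets of $\baire$. Then there is a $\Pi^0_1$ set $R\subseteq\baire$
with $P<_sR<_sQ$, and an index for $R$ can be computed from indices for
$P$ and $Q$. Moreover, every countable distributive lattice embeds into
$\Ss$ between the degrees of $P$ and $Q$.}

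\medskip

The degrees in $\Ss$ are exactly the Medvedev degrees of nonempty
$\Pi^0_2$ sets, and this level of the arithmetical hierarchy is best
possible: density fails for $\Pi^0_3$ sets. The proof of Theorem A
rests on the following principle, which is stated precisely in \S3.

\medskip

$(*)$ \emph{Let a $\Pi^1_1$ condition on an index $j$ and a recursive
sequence of trees be given. Suppose that it fails whenever the $j$th
tree is the only ill-founded one. Then there is a recursive sequence of
ill-founded trees for which it fails at every $j$.}

\medskip

For the condition ``some hyperarithmetical function maps the paths of
the $j$th tree to paths of the others'', this is a theorem of Fokina,
Friedman and T\"ornquist \cite{FFT}, who prove it by Barwise
compactness and use the resulting sets to fill intervals in another
degree structure. We need a condition that depends on $P$ and $Q$. We
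obtain $(*)$ by carrying out, at the level of $\Pi^1_1$ sets, the
diagonalization of Mostowski \cite{Mostowski} and Kripke \cite{Kripke}
for independent formulas.

To apply $(*)$ we attach to each recursive tree a problem above $P$
which solves $Q$ exactly when the tree is well-founded. A construction
of this kind is also available for Muchnik reducibility, and gives:

\medskip

\noindent\textbf{Theorem B.} \emph{Every countable distributive lattice
embeds into every nontrivial interval of $\Sw$, and into every
nontrivial interval of $\Ew$.}

\medskip

For initial segments of $\Ew$ this is due to Binns and Simpson
\cite{BS}. The density assertion contained in it is the theorem of
\cite{BSS} quoted above.

Our last result compares the two spaces without any effectivity
assumption. Let $\Mcl$ and $\Mcpt$ be the lattices of Medvedev degrees
of nonempty closed subsets of $\baire$ and of $2^\omega$, respectively.
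Shafer \cite{Shafer} proved that both have theories recursively
isomorphic to true second order arithmetic, and that neither is
elementarily equivalent to the closed or the compact Muchnik degrees.
His work leaves open whether they are elementarily equivalent to each
other.

\medskip

\noindent\textbf{Theorem C.} \emph{The lattices $\Mcl$ and $\Mcpt$ are
not elementarily equivalent.}

\medskip

\noindent\textbf{Organization.} Notation and the known results that we
use are collected in \S2. We prove $(*)$ in \S3, and Theorems A and B
in \S4. Theorem C is proved in \S5, which does not depend on \S3 or \S4
and ends with some questions.

\section{Background}

A \emph{tree} is a subset of $\omega^{<\omega}$ closed under initial
segments, and $[T]$ is the set of infinite paths through $T$. We
identify finite tuples of numbers and reals with reals in the usual
way. The Turing functionals are listed as $\Phi_0,\Phi_1,\ldots$. If
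$\tau$ is a finite string, we say that $\Phi_e(x,\tau)\rest n$
\emph{converges} if the computations on all inputs below $n$ halt and
query the last argument only below $|\tau|$. This is a $\Sigma^0_1$
property of $x,\tau,e,n$.

For both reducibilities, the join of $P$ and $Q$ is represented by
$P\times Q$ and the meet by the tagged union
$P\sqcup Q=0\cat P\cup 1\cat Q$. More generally we write
$$
\bigsqcup_{n\in I}P_n=\{n\cat x: n\in I\text{ and }x\in P_n\}.
$$
For arithmetical sets, the relations $P\leq_sQ$ and $P\leq_wQ$ are
$\Pi^1_1$, uniformly in definitions of $P$ and $Q$. Indeed, they say
respectively
\begin{align*}
&(\exists e)(\forall x)\,(x\in Q\to\Phi_e(x)\text{ is total and lies in }P),\\
&(\forall x)(\exists e)\,(x\in Q\to\Phi_e(x)\text{ is total and lies in }P).
\end{align*}

\begin{fact}\label{f:pi2}
Every $\Pi^0_2$ subset of $\baire$ is Medvedev equivalent to a
$\Pi^0_1$ subset of $\baire$, whose index can be found effectively.
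\end{fact}

To see this, write the set as
$\{x:(\forall n)(\exists m)\,C(n,x\rest m)\}$ with $C$ recursive, and
pair each member $x$ with the function that gives the least witness $m$
for each $n$. It therefore suffices to construct $\Pi^0_2$ sets.

\begin{fact}[Kleene, Kreisel; see \cite{Sacks}]\label{f:pi11}
The following hold, effectively in indices.
\begin{enumerate}[(1)]
\item For every $\Pi^1_1$ relation $B\subseteq\omega^2$ there is a
recursive relation $C$ such that
$B(e,n)\iff(\forall x\in\baire)(\exists k)\,C(e,n,x\rest k)$.
\item For every $\Pi^1_1$ relation $A\subseteq\omega^2$ there is a
$\Pi^1_1$ relation $A^*\subseteq A$ such that, whenever $A(e,j)$ holds
for some $j$, $A^*(e,j)$ holds for exactly one $j$.
\end{enumerate}
\end{fact}

\begin{fact}[Simpson's Embedding Lemma, \cite{Simpson07}]\label{f:emb}
If $Q\subseteq 2^\omega$ is a nonempty $\Pi^0_1$ set and
$S\subseteq\baire$ is $\Sigma^0_3$, then $Q\cup S$ is Muchnik
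equivalent to a nonempty $\Pi^0_1$ subset of $2^\omega$. In particular
$\Ew$ is an initial segment of $\Sw$.
\end{fact}

\begin{fact}\label{f:ba}
Every countable distributive lattice embeds into the Boolean algebra of
recursive subsets of $\omega$.
\end{fact}

This holds because every countable distributive lattice embeds into the
countable atomless Boolean algebra, and the periodic subsets of
$\omega$ form such an algebra.

\medskip

\noindent\textbf{Notation.} Let $W_e$ be the $e$th recursively
enumerable set, and $W_{e,t}$ its approximation at stage $t$. Put
$$
U_{e,n}=\{\sigma\in\omega^{<\omega}:(\forall\tau\subseteq\sigma)\
\langle n,\tau\rangle\notin W_{e,|\sigma|}\}.
$$
These trees are recursive, uniformly in $e$ and $n$, and
$$
[U_{e,n}]=\{x:(\forall k)\ \langle n,x\rest k\rangle\notin W_e\}.
$$
Thus the sets $[U_{e,n}]$ depend only on $W_e$ and $n$.

\section{The basic tool: independent ill-founded trees}

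Here is the precise form of $(*)$.

\begin{thm}\label{t:tool}
Let $A\subseteq\omega^2$ be $\Pi^1_1$. Suppose that $A(e,j)$ fails
whenever $[U_{e,j}]\neq\emptyset$ and $[U_{e,n}]=\emptyset$ for all
$n\neq j$. Then there is an $e$, computable from an index for $A$, such
that for every $j$ the set $[U_{e,j}]$ is nonempty and $A(e,j)$ fails.
\end{thm}

\begin{proof}
Take $A^*$ as in Fact \ref{f:pi11}(2), and define
$$
B(e,n)\iff(\exists j\neq n)\,A^*(e,j).
$$
Then $B$ is $\Pi^1_1$. Take $C$ as in Fact \ref{f:pi11}(1), and a
recursive function $h$ with
$W_{h(e)}=\{\langle n,\tau\rangle:C(e,n,\tau)\}$. The recursion theorem
gives an $e$ with $W_e=W_{h(e)}$. For this $e$ and all $n$,
\begin{equation}\label{e:fix}
[U_{e,n}]=\emptyset\iff(\exists j\neq n)\,A^*(e,j).
\end{equation}

Suppose that $A(e,j)$ holds for some $j$, and let $j^*$ be the unique
number with $A^*(e,j^*)$. By \eqref{e:fix}, $[U_{e,j^*}]$ is nonempty
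and $[U_{e,n}]$ is empty for every $n\neq j^*$. By hypothesis
$A(e,j^*)$ fails, which contradicts $A^*\subseteq A$.

So $A(e,j)$ fails for all $j$, and \eqref{e:fix} now shows that all the
sets $[U_{e,n}]$ are nonempty. Each step in the choice of $e$ was
effective.
\end{proof}

\section{Intervals of degrees of effectively closed sets}

In this section $\leq$ is one of $\leq_s$ and $\leq_w$, and $P<Q$ are
nonempty $\Pi^0_1$ subsets of $\baire$. We fix a recursive tree $T$
with $[T]=Q$.

\begin{defn}
A \emph{switch} for $P,Q,\leq$ assigns to each recursive tree $U$ a
$\Pi^0_2$ set $H(U)$, effectively in indices, so that:
\begin{enumerate}[(H1)]
\item One Turing functional maps all the sets $H(U)$ into $P$.
\item If $[U]=\emptyset$ then $Q\leq H(U)$. When $\leq$ is $\leq_s$,
one functional witnesses this for all such $U$.
\item If $[U]\neq\emptyset$ then $Q\nleq H(U)$.
\end{enumerate}
\end{defn}

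We first show that a switch is all that is needed, and then construct
one for each reducibility.

\subsection{From a switch to an embedding}

\begin{prop}\label{p:indep}
If there is a switch for $P,Q,\leq$, then there is a uniformly
$\Pi^0_2$ sequence $S_0,S_1,\ldots$ such that
$P\leq_s\bigsqcup_nS_n$ and, for every $j$,
\begin{equation}\label{e:indep}
Q\sqcup\bigsqcup_{n\neq j}S_n\ \nleq\ S_j.
\end{equation}
\end{prop}

\begin{proof}
Define
$$
A(e,j)\iff Q\sqcup\bigsqcup_{n\neq j}H(U_{e,n})\ \leq\ H(U_{e,j}).
$$
The sets involved are $\Pi^0_2$, uniformly in $e$ and $j$, so $A$ is
$\Pi^1_1$.

Suppose that $[U_{e,j}]\neq\emptyset$ and that $[U_{e,n}]=\emptyset$
for all $n\neq j$. By (H2),
$$
Q\ \leq\ Q\sqcup\bigsqcup_{n\neq j}H(U_{e,n}).
$$
Hence $A(e,j)$ would give $Q\leq H(U_{e,j})$, contrary to (H3). So
Theorem \ref{t:tool} applies. Take the number $e$ that it provides and
let $S_n=H(U_{e,n})$. Then \eqref{e:indep} is the failure of $A(e,j)$,
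and $P\leq_s\bigsqcup_nS_n$ by (H1).
\end{proof}

The passage from an independent sequence to a lattice embedding follows
the method of Binns and Simpson \cite{BS}. For the sequence of
Proposition \ref{p:indep} and a recursive set $I\subseteq\omega$, let
$$
D=\bigsqcup_{\langle m,n\rangle:\,m\neq n}(S_m\times S_n),\qquad
R_I=Q\sqcup D\sqcup\bigsqcup_{n\in I}S_n.
$$
Each $R_I$ is a nonempty $\Pi^0_2$ set.

\begin{prop}\label{p:embed}
For all recursive $I,J\subseteq\omega$:
\begin{enumerate}[(1)]
\item $P\leq R_I\leq Q$;
\item $R_{I\cup J}\equiv R_I\sqcup R_J$ and
$R_{I\cap J}\equiv R_I\times R_J$;
\item $R_J\leq R_I$ if and only if $I\subseteq J$.
\end{enumerate}
Thus $I\mapsto\deg(R_{\omega\setminus I})$ is a lattice embedding of
the recursive sets into the interval from $\deg(P)$ to $\deg(Q)$.
\end{prop}

\begin{proof}
(1) We have $R_I\leq Q$ because $Q$ is one of the tagged parts of
$R_I$. Each of the three parts is above $P$, and the tag tells us which
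reduction to use.

(2) If $I\subseteq J$ then $R_I\subseteq R_J$, and so $R_J\leq R_I$.
This gives $R_{I\cup J}\leq R_I\sqcup R_J$ and
$R_I\times R_J\leq R_{I\cap J}$.

Every member of $R_{I\cup J}$ lies in $R_I$ or in $R_J$. Since $I$ is
recursive, we can tell from its tags one of these sets in which it
lies. Hence $R_I\sqcup R_J\leq R_{I\cup J}$.

Finally, suppose that we are given a member of $R_I$ and a member of
$R_J$. If one of them is in the part $Q$ or the part $D$, we output it.
Otherwise we are given $m\in I$ with $x\in S_m$, and $n\in J$ with
$y\in S_n$. If $m=n$ then $m\in I\cap J$, and we output $x$ with the
tag $m$. If $m\neq n$, we output the member of $D$ formed by $x$ and
$y$. Hence $R_{I\cap J}\leq R_I\times R_J$.

(3) One direction was noted in (2). For the other, let
$j\in I\setminus J$. A member of $D$ has a coordinate whose index is
not $j$, and we can select it from the tag. As $j\notin J$, it follows
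that
$$
Q\sqcup\bigsqcup_{n\neq j}S_n\ \leq\ R_J.
$$
As $j\in I$, we have $R_I\leq S_j$. So $R_J\leq R_I$ would contradict
\eqref{e:indep}.
\end{proof}

\subsection{A switch for Medvedev reducibility}

A member of $H(U)$ will be a triple $(e,x,z)$ with $x\in P$. The real
$z$ follows an attempt, recursive in $x$, to build an input on which
$\Phi_e$ produces a member of $Q$. If the attempt comes to a halt, the
rest of $z$ must be a path through $U$.

\begin{thm}\label{t:strong}
If $P<_sQ$, then there is a switch for $P,Q,\leq_s$.
\end{thm}

\begin{proof}
For $e\in\omega$ and $x\in\baire$ we define a finite or infinite
sequence of strings $\sigma_i=\sigma_i(e,x)$. Let $\sigma_0$ be the
empty string. Given $\sigma_i$, search for a string
$\tau\supsetneq\sigma_i$ such that
$$
\Phi_e(e,x,\tau)\rest(i+1)\text{ converges and belongs to }T.
$$
Let $\sigma_{i+1}$ be the first such $\tau$ found by a fixed dovetailed
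search. If there is none, then $\sigma_l$ is undefined for all $l>i$.
The function $(e,x,i)\mapsto\sigma_i(e,x)$ is partial recursive.

\medskip

\noindent\textbf{Claim.} \emph{(a) If every $\sigma_i$ is defined and
$z=\bigcup_i\sigma_i$, then $\Phi_e(e,x,z)\in Q$. (b) If $\sigma_i$ is
defined and $\sigma_{i+1}$ is not, then there is no
$z\supset\sigma_i$ such that $\Phi_e(e,x,z)$ is total and lies in $Q$.}

\medskip

In (a), the strings increase strictly, so $z\in\baire$. For each $i$
the first $i+1$ values of $\Phi_e(e,x,z)$ converge and form a node of
$T$. In (b), a sufficiently long initial segment of such a $z$ would
satisfy the search for $\sigma_{i+1}$. This proves the claim.

Let $H(U)$ be the set of triples $(e,x,z)$ such that $x\in P$ and, for
all $i$ and $\sigma$, if $\sigma_i(e,x)$ is defined and equal to
$\sigma$, then
\begin{enumerate}[(i)]
\item $\sigma\subset z$, and
\item either $\sigma_{i+1}(e,x)$ is defined, or the real
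$n\mapsto z(|\sigma|+n)$ lies in $[U]$.
\end{enumerate}
The hypothesis of this implication is $\Sigma^0_1$, condition (i) is
recursive, and (ii) is the disjunction of a $\Sigma^0_1$ and a
$\Pi^0_1$ condition. Hence $H(U)$ is $\Pi^0_2$, uniformly in $U$. The
projection $(e,x,z)\mapsto x$ witnesses (H1).

For (H2), suppose that $[U]=\emptyset$ and $(e,x,z)\in H(U)$. By (ii)
and induction, every $\sigma_i(e,x)$ is defined. By (i), $z$ is their
union. Part (a) of the claim shows that the functional
$$
(e,x,z)\mapsto\Phi_e(e,x,z)
$$
maps $H(U)$ into $Q$. This functional does not depend on $U$.

For (H3), let $k\in[U]$, and suppose that $\Phi_e$ maps $H(U)$ into
$Q$. Let $x\in P$. If $\sigma_i(e,x)$ were defined and
$\sigma_{i+1}(e,x)$ were not, then $(e,x,\sigma_i(e,x)\cat k)$ would be
a member of $H(U)$. By part (b) of the claim, $\Phi_e$ does not map
this triple into $Q$. Therefore $\sigma_i(e,x)$ is defined for all
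$x\in P$ and all $i$. By part (a), the Turing functional
$$
x\mapsto\Phi_e\Bigl(e,x,\bigcup_i\sigma_i(e,x)\Bigr)
$$
maps $P$ into $Q$. This contradicts $Q\nleq_sP$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{t:strong} and Propositions \ref{p:indep} and
\ref{p:embed}, the lattice of recursive sets embeds between the degrees
of $P$ and $Q$. The degrees in the range belong to $\Ss$ by Fact
\ref{f:pi2}. Fact \ref{f:ba} gives the assertion about countable
distributive lattices. Furthermore
$$
P\leq_sR_\omega<_sR_{\{0\}}<_sR_\emptyset\leq_sQ,
$$
so we can take for $R$ a $\Pi^0_1$ set equivalent to $R_{\{0\}}$. The
switch, the relation $A$, the number $e$ of Theorem \ref{t:tool} and
the passage to a $\Pi^0_1$ set are all obtained effectively from
indices for $P$ and $Q$.
\end{proof}

\noindent\textbf{Remark.} The set of nonrecursive reals is $\Pi^0_3$,
and it contains every set that has no recursive member. It therefore
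has the least nonzero degree under either reducibility. So density
fails for the degrees of $\Pi^0_3$ sets.

\subsection{A switch for Muchnik reducibility}

Now $z$ must defeat all functionals at once. We alternate steps which
avoid $Q$ with steps which code one value of a path through $U$. This
is the finite extension method of Friedberg's jump inversion theorem;
\cite{BSS} also combines an oracle construction with hyperarithmetical
theory.

\begin{thm}\label{t:weak}
If $P<_wQ$, then there is a switch for $P,Q,\leq_w$.
\end{thm}

\begin{proof}
Say that a pair $(\tau,n)$ \emph{blocks} $e$ over $x$ if there is no
string $\rho\supseteq\tau$ such that $\Phi_e(x,\rho)\rest n$ converges
and belongs to $T$. This is a $\Pi^0_1$ condition. It implies that for
no $z\supset\tau$ is $\Phi_e(x,z)$ a member of $Q$.

Let $b^x_e(\sigma)=\tau$, where $(\tau,n)$ is the least pair with
$\tau\supseteq\sigma$ which blocks $e$ over $x$, if there is one. The
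relation $b^x_e(\sigma)=\tau$ is $\Sigma^0_2$.

\medskip

\noindent\textbf{Claim.} \emph{If $x$ computes no member of $Q$, then
$b^x_e(\sigma)$ is defined for all $e$ and $\sigma$.}

\medskip

Indeed, suppose that $b^x_e(\sigma)$ is undefined. Then, recursively in
$x$, we can find strings
$\sigma\subseteq\rho_1\subseteq\rho_2\subseteq\cdots$ such that
$\Phi_e(x,\rho_n)\rest n$ converges and belongs to $T$ for each $n$.
The union of these outputs is a member of $Q$ recursive in $x$. This
proves the claim.

For $u\in\omega^{<\omega}$ define strings $s^x_u$, as far as possible,
by
$$
s^x_\emptyset=b^x_0(\emptyset),\qquad
s^x_{u\cat m}=b^x_{|u|+1}(s^x_u\cat m).
$$
The relation $s^x_u=\sigma$ is $\Sigma^0_2$. Say that $z$ \emph{spells}
$u$ over $x$ if for every $l<|u|$ the string $s^x_{u\rest l}$ is
defined and $s^x_{u\rest l}\cat u(l)\subset z$. This relation is also
$\Sigma^0_2$. Let $H(U)$ be the set of pairs $(x,z)$ such that $x\in P$
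and, for every $u$ which $z$ spells over $x$,
$$
u\in U\quad\text{and}\quad
(\forall\sigma)\,(s^x_u=\sigma\to\sigma\subset z).
$$
Then $H(U)$ is $\Pi^0_2$, uniformly in $U$, and the projection to $x$
witnesses (H1).

For (H2), let $(x,z)\in H(U)$ and suppose that $x$ computes no member
of $Q$. By the claim, every $s^x_u$ is defined. The real $z$ spells the
empty string. If it spells $u$, then $u\in U$ and $s^x_u\subset z$, so
it also spells $u\cat z(|s^x_u|)$. Continuing in this way we obtain a
path through $U$. Thus, if $[U]=\emptyset$, every member of $H(U)$
computes a member of $Q$.

For (H3), let $k\in[U]$. Since $Q\nleq_wP$, some $x\in P$ computes no
member of $Q$. By the claim, the strings $s^x_{k\rest l}$ are all
defined, and they increase strictly with $l$. Let $z$ be their union.
By induction on length, the strings which $z$ spells over $x$ are
exactly the initial segments of $k$. Hence $(x,z)\in H(U)$. For each
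$e$, the real $z$ extends $s^x_{k\rest e}$, which is a value of
$b^x_e$, so $\Phi_e(x,z)$ is not a member of $Q$. Therefore
$Q\nleq_wH(U)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
For $\Sw$, combine Theorem \ref{t:weak}, Propositions \ref{p:indep} and
\ref{p:embed}, and Facts \ref{f:pi2} and \ref{f:ba}. By Fact
\ref{f:emb}, every interval of $\Ew$ is an interval of $\Sw$.
\end{proof}

\section{Closed and compact Medvedev degrees}

In this section all degrees are Medvedev degrees. We will write down a
sentence which is true in $\Mcl$ and false in $\Mcpt$. Some authors
include the degree of the empty set in these lattices. This only adds a
greatest element and does not affect Theorem C.

The sentence expresses the following difference. With the help of a
suitable oracle, any infinite subset of a discrete sequence can be
split into two infinite parts. A convergent sequence cannot be split in
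this way by a continuous function. To express this we code countable
sets by meet-irreducible degrees, as in Shafer \cite{Shafer}.

\subsection{The sentence}

Let $L$ be $\Mcl$ or $\Mcpt$.

\begin{defn}
An element $c\in L$ is \emph{prime} if for all $a,b\in L$,
$c\geq a\wedge b$ implies $c\geq a$ or $c\geq b$. A \emph{component} of
$w\in L$ is a prime $c$ such that $w=c\wedge d$ for some $d\in L$ with
$c\ngeq d$. We write $\Comp(w)$ for the set of components of $w$.
\end{defn}

\begin{lemma}\label{l:anti}
Distinct components of $w$ are incomparable.
\end{lemma}

\begin{proof}
Let $c\geq c'$ be components, and write $w=c\wedge d$ with $c\ngeq d$.
Since $c'\geq w$ is prime, $c'\geq c$ or $c'\geq d$. The latter would
give $c\geq d$. So $c'=c$.
\end{proof}

For $v\in L$ let $\Comp(w,v)=\{c\in\Comp(w):c\geq v\}$. For $u\in L$
let $G(w,u)$ be the graph on $\Comp(w)$ in which distinct $c,c'$ are
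adjacent when $c\vee c'\geq u$. Call $w$ \emph{fully coded} if every
subset of $\Comp(w)$ has the form $\Comp(w,v)$.

A monadic second order formula about $G(w,u)$ can be translated into a
first order formula about $L$, by replacing quantifiers over sets with
quantifiers over $v$. The translation is the same for both lattices,
and it is correct whenever $w$ is fully coded. We use it for two
properties. A graph is a \emph{ray} if it is connected, one vertex has
degree $1$, and all other vertices have degree $2$. A subset $I$ of a
ray is infinite if and only if the whole ray is the only connected set
which contains $I$ and the end vertex.

Let $\theta$ be the first order sentence obtained in this way from the
following statement. There are $w$ and $u$ such that:
\begin{enumerate}[(1)]
\item $G(w,u)$ is a ray;
\item for every $v$ for which $I=\Comp(w,v)$ is infinite, there are a
prime $x$ and elements $a,b$ with $w\vee x\geq a\wedge b$ such that
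$$
\{c\in I:c\vee x\ngeq a\}\quad\text{and}\quad\{c\in I:c\vee x\ngeq b\}
$$
are both infinite.
\end{enumerate}

\subsection{The sentence holds for closed sets}

\begin{prop}\label{p:closed}
$\Mcl\models\theta$.
\end{prop}

\begin{proof}
Choose $f_0,f_1,\ldots\in 2^\omega$ such that no $f_n$ is recursive in
finitely many of the others. For $I\subseteq\omega$ let
$F_I=\{n\cat f_n:n\in I\}$, which is closed. Put
$$
w=\deg(F_\omega),\qquad c_n=\deg(\{f_n\}),\qquad
u=\deg\bigl(\{n\cat(f_n\oplus f_{n+1}):n\in\omega\}\bigr).
$$

We first check that $\Comp(w)=\{c_n:n\in\omega\}$. The degree of a
singleton is prime. With $d_n=\deg(F_{\omega\setminus\{n\}})$ we have
$w=c_n\wedge d_n$ and $c_n\ngeq d_n$, so $c_n$ is a component.
Conversely, let $c$ be prime, $w=c\wedge d$ and $c\ngeq d$. Then
$w\ngeq d$. So a reduction witnessing $w\geq c\wedge d$ sends some
point $n\cat f_n$ to the side of $c$, and for this $n$ we have
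$c_n\geq c$. By Lemma \ref{l:anti}, $c=c_n$.

For nonempty $I$ we have $\Comp(w,\deg(F_I))=\{c_n:n\in I\}$, and the
empty set is coded by the degree of $\{\bigoplus_nf_n\}$. So $w$ is
fully coded. The components $c_m$ and $c_n$ are adjacent exactly when
$|m-n|=1$. This proves (1).

For (2), let $I\subseteq\omega$ be infinite. Choose $Z\subseteq\omega$
such that $I\cap Z$ and $I\setminus Z$ are infinite, and such that
$f_m\nleq_Tf_n\oplus Z$ whenever $m\neq n$. The set of such $Z$ is
comeagre, because $f_m\nleq_Tf_n$. Let
$$
x=\deg(\{Z\}),\qquad a=\deg(F_Z),\qquad b=\deg(F_{\omega\setminus Z}).
$$
Given $n\cat f_n$ and $Z$ we can decide whether $n\in Z$, so
$w\vee x\geq a\wedge b$. By the choice of $Z$, we have
$c_n\vee x\ngeq a$ for $n\in I\setminus Z$, and $c_n\vee x\ngeq b$ for
$n\in I\cap Z$.
\end{proof}

\subsection{The sentence fails for compact sets}

For $s\in 2^{<\omega}$ let $N_s=\{y\in 2^\omega:s\subset y\}$. If
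$C\subseteq2^\omega$ is closed, call a point $p\in C$ \emph{central} if
$C\cap N_{p\rest k}\equiv_sC$ for all $k$.

\begin{lemma}\label{l:central}
If $C\subseteq2^\omega$ is nonempty and closed, and its degree is prime
in $\Mcpt$, then $C$ has a central point.
\end{lemma}

\begin{proof}
Suppose that $C\cap N_s\equiv_sC$. We show that
$C\cap N_{s\cat i}\equiv_sC$ for some $i<2$. This is clear if one of
these two sets is empty. Otherwise their meet is equivalent to $C$, so
one of them is reducible to $C$. Being a subset of $C$, it is then
equivalent to $C$. Starting from the empty string, we obtain a real $p$
all of whose neighbourhoods meet $C$ in a set equivalent to $C$. Since
$C$ is closed, $p\in C$.
\end{proof}

\begin{lemma}\label{l:coded}
Let $F\subseteq2^\omega$ be nonempty and closed, and let
$w=\deg(F)\in\Mcpt$. Then every component of $w$ is the degree of a
relatively clopen subset of $F$, and $w$ is fully coded.
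\end{lemma}

\begin{proof}
Let $c$ be prime, $w=c\wedge d$ and $c\ngeq d$. A reduction witnessing
$w\geq c\wedge d$ divides $F$, according to the tag that it outputs,
into relatively clopen sets $F_0$ and $F_1$. Here $F_0$ is above $c$,
$F_1$ is above $d$, and $F\equiv_sF_0\sqcup F_1$. As $w\ngeq d$, the
set $F_0$ is nonempty. If $F_1$ is empty then $c\geq w=\deg(F_0)$.
Otherwise $c\geq\deg(F_0)$ because $c$ is prime and $c\ngeq d$. In both
cases $c=\deg(F_0)$.

By compactness $F$ has only countably many relatively clopen subsets.
So we can list the components without repetition as $c_n=\deg(C_n)$,
where $n$ ranges over a subset of $\omega$ and $C_n\subseteq F$ is
relatively clopen. Let $p_n$ be a central point of $C_n$, and choose
$g\in2^\omega$ which is not recursive in any $p_n$. For a set $I$ of
indices put
$$
V=\{g\}\cup\bigcup_{n\in I}(g\rest n)\cat(1-g(n))\cat C_n.
$$
This is a nonempty closed subset of $2^\omega$, and $V\leq_sC_n$ for
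$n\in I$.

Conversely, suppose that a functional $\Phi$ maps $C_m$ into $V$. Then
$\Phi(p_m)\neq g$, so $\Phi(p_m)$ extends $(g\rest n)\cat(1-g(n))$ for
some $n\in I$. By continuity, the same holds for all points of
$C_m\cap N_{p_m\rest k}$ if $k$ is large. Deleting the first $n+1$
values of the output gives
$$
C_n\leq_sC_m\cap N_{p_m\rest k}\equiv_sC_m.
$$
By Lemma \ref{l:anti}, $m=n$. Thus $\Comp(w,\deg(V))=\{c_n:n\in I\}$.
\end{proof}

\begin{prop}\label{p:compact}
$\Mcpt\models\neg\theta$.
\end{prop}

\begin{proof}
Suppose that $w=\deg(F)$ and $u$ witness $\theta$. By Lemma
\ref{l:coded}, $w$ is fully coded, so (1) and (2) hold with their
intended meaning. In particular $w$ has infinitely many components. Let
$c_n$, $C_n$ and $p_n$ be as in the proof of that lemma. By
compactness, there is an infinite set $I$ of indices such that
$(p_n)_{n\in I}$ converges to some $p\in F$.

Apply (2) to the set $\{c_n:n\in I\}$. We obtain $x=\deg(X)$,
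$a=\deg(A)$ and $b=\deg(B)$, with $x$ prime, and a functional $\Phi$
which maps $F\times X$ into $A\sqcup B$. Let $q$ be a central point of
$X$. By symmetry we may assume that $\Phi(p,q)$ carries the tag of $A$.
This tag is determined by $p\rest k$ and $q\rest k$ for some $k$.

For all but finitely many $n\in I$ we have $p_n\rest k=p\rest k$, and
hence
$$
A\ \leq_s\ (C_n\cap N_{p_n\rest k})\times(X\cap N_{q\rest k})\
\equiv_s\ C_n\times X.
$$
So $c_n\vee x\geq a$ for all but finitely many $n\in I$, contrary to
(2).
\end{proof}

Theorem C follows from Propositions \ref{p:closed} and \ref{p:compact}.

\medskip

We end with three questions. For $\Es$ the first has a positive answer,
by a theorem of Binns \cite{Binns}. The last is the Muchnik counterpart
of Theorem C, which the argument above does not decide.

\begin{quest}
Is every nonzero element of $\Ss$ the join of two smaller elements?
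\end{quest}

\begin{quest}
Is the two-quantifier theory of the partial order $\Ss$ decidable?
\end{quest}

\begin{quest}
Are the Muchnik degrees of closed subsets of $\baire$ elementarily
equivalent to the Muchnik degrees of closed subsets of $2^\omega$?
\end{quest}

\end{document}
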